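\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\fin}{f_{\mathrm{in}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\title[IF decoding at the Landau rate]{Model agnostic decoding of leaky
integrate-and-fire at the Landau rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
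The leaky integrate-and-fire sampler converts a signal into a signed train of
spikes. We show that one spike per degree of freedom is enough to decode it, with
no knowledge of the signal's spectrum or of the leakage. For almost every bounded
bandlimited signal, once the firing rate exceeds the Lebesgue measure of the
spectrum (the Landau rate), the spikes single out the signal among all those whose
Landau rate is below the firing rate, and they also determine the leakage. The mean
square error tends to zero as the observation window grows, while the firing
threshold stays fixed. The result requires no bias or analog preprocessing, and it
is stable under small model mismatch and small spike displacements in the earth
mover's distance. The Landau rate cannot be lowered. The proof uses the leakage in
an essential way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Time-encoding and firing rates}
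An integrate-and-fire (IF) sampler accumulates its input, lets the accumulated
charge leak away, and emits a signed spike whenever the charge reaches a threshold.
It needs no clock, and its cost is governed by the number of spikes that it emits.
Two questions about such a device are therefore basic. How many spikes per unit
time are needed to encode a signal? How much must the receiver know in order to
decode them?

The classical answer goes back to Lazar and T\'oth \cite{LT04,La05}. A bias is added
to a bandlimited input so that consecutive spikes are closer than the Nyquist
interval, and the signal is then recovered by non-uniform sampling methods. There
are analogous results for shift-invariant spaces \cite{GV14}, and reconstructions
can be computed by projections onto convex sets \cite{TRM23}. The firing rate
demanded in \cite{LT04,La05,GV14} is set by the high-frequency content of the
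signal, and the decoder must know both the signal space and the device.

Without a bias, a weak signal may produce no spikes at all, and guarantees valid
for every signal can only be approximate. For bandlimited signals the error is
proportional to the firing threshold $\theta$ \cite{FPRAV12}. Carbajal and Romero
\cite{CR24} made this estimate model agnostic. For signals of approximate bandwidth
$\Omega$ they bound the error by a multiple of $\theta\Omega$, plus terms that
account for uncertainty in the leakage and in the firing times. They point out that
exact encoding results tend to be fragile and tied to one model. They also report
experiments in which the leakage uncertainty matters much less than their bound
suggests.

A signal with spectrum $E$ has $|E|$ degrees of freedom per unit time \cite{La67}.
This \emph{Landau rate} can be arbitrarily smaller than the Nyquist rate. Specially
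designed sampling patterns work at rates close to it, even if $E$ is not known when
the samples are taken \cite{FB96,OU08}, although distinguishing \emph{all} signals
of unknown spectrum takes twice that rate \cite{ME09}. For time encoders, rates of
this order have been reached by adding hardware adapted to a known model, namely
several channels \cite{LXC23} or analog filters and mixers \cite{NKE26}. Two older
results suggest that event times may suffice by themselves. Under a non-degeneracy
condition, zero crossings determine a signal of less than one octave up to a
constant factor \cite{Lo77}, and interspike intervals generically determine the
state of a finite-dimensional dynamical system \cite{Sa94}.

\subsection{Contribution}
We prove that the plain leaky IF sampler attains the Landau rate, with a decoder
that is told neither the location of the spectrum nor the leakage. For almost every
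bounded bandlimited signal, any candidate that fits the observed spikes, and has
fewer degrees of freedom than there are spikes, must be close to the true signal.
The leakage used for the fit must also be close to the true one. The error is not
limited by the firing threshold. The guarantee survives small model mismatch and
small timing errors, uniformly over long observation windows. The rate is optimal,
and the words ``almost every'' cannot be removed.

The proof runs as follows. Long observation windows lead to stationary spike
trains. An entropy count shows that such a train fluctuates in all the directions
allowed by the linearized firing equations. A competing signal with few degrees of
freedom imposes linear constraints on these fluctuations. The constraints are
insensitive to small frequency shifts, whereas a frequency shift acts on the sampler
as an imaginary change of the leakage. Analytic continuation in the leakage then
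splits the constraints into one equation for each pair of spikes, and these
equations force the two signals to agree.

Several tools are borrowed. The meaning of ``almost every'' is modeled on
prevalence \cite{HSY92}. Entropy at small scales is used as in analog compression
\cite{WV10} and in local entropy averages \cite{HS12}. Degrees of freedom are
counted with the von Neumann dimension of stationary random operators \cite{AL07}.
The continuation argument combines conjugation by exponentials \cite{CT73} with the
subharmonicity of determinants \cite{Br86}, in the spirit of Herman \cite{He83}.

\section{Results}

\subsection{The leaky integrate-and-fire sampler}
All signals are real-valued. We use the sampler of \cite{FPRAV12,CR24}, with
\emph{firing threshold} $\theta>0$ and \emph{leakage} $\alpha>0$. Given a bounded
continuous input $f$, set $t_0=0$ and let $t_k$ be the first time after $t_{k-1}$ at
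which
\begin{equation}\label{eq_firing}
\int_{t_{k-1}}^{t_k} f(x)e^{\alpha(x-t_k)}\,dx=q_k\theta
\qquad\text{for some } q_k\in\{-1,1\}.
\end{equation}
The \emph{output} on the \emph{observation window} $[0,T]$ consists of the firing
times $t_1<\dots<t_n\le T$ and the phases $q_1,\dots,q_n$. We note that
\begin{equation}\label{eq_basic}
t_k-t_{k-1}\ge \theta/\|f\|_\infty
\qquad\text{and}\qquad q_kf(t_k)\ge\alpha\theta .
\end{equation}
The second inequality holds because the charge has derivative
$f(t_k)-\alpha\theta q_k$ when it first reaches the level $q_k\theta$.

\subsection{Goal}
We keep $\theta$ fixed and aim to recover both $f$ and $\alpha$ from the output, with
an error that tends to zero as $T\to\infty$. The value of $\theta$ is taken as known,
since it only fixes the unit of amplitude.

\subsection{Sources of uncertainty}
\subsubsection{The leakage}
We only assume that $\alpha$ lies in a known interval
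$[\alpha_-,\alpha_+]\subset(0,\infty)$, which may be as long as one wishes.

\subsubsection{The firing times}
The decoder receives the phases and approximate times $0\le t_1'<\dots<t_n'\le T$. As
in \cite{CR24}, their error is measured by the unnormalized earth mover's distance
\[
\Delta_t:=\sum_{k=1}^n|t_k-t_k'| .
\]

\subsubsection{The signal model}
The actual input is a continuous function $\fin$, close to the ideal signal $f$ in
the uniform norm. It need not be bandlimited.

\subsubsection{Periods of low activity}
A sampler without bias may fall silent for a while. Given a rate $\rho_0$ and a
length $L$, the \emph{fraction of slow windows} is
\begin{equation}\label{eq_p}
p:=\frac1T\,\Big|\big\{x\in[0,T-L]:\ \#\{k: t_k\in[x,x+L]\}<\rho_0L\big\}\Big| .
\end{equation}

\subsection{Signal's Landau rate}
The \emph{spectrum} of a bounded function is the support of its distributional
Fourier transform, normalized by $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$. The
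function is \emph{bandlimited} if its spectrum is compact, and its \emph{Landau rate}
is the Lebesgue measure of the spectrum.

We let $\cC(R,\Omega,N,\nu)$ be the class of signals $g$ with $\|g\|_\infty\le R$
whose spectrum is covered by at most $N$ closed subintervals of $[-\Omega,\Omega]$ of
total length at most $\nu$. The intervals depend on $g$. Every bounded bandlimited
signal of Landau rate less than $\nu$ belongs to such a class. Only $\nu$ will be
compared with the firing rate.

\subsection{Almost every signal}
A \emph{probe} is a non-zero real Schwartz function $\psi$ with spectrum in
$(-\frac12,\frac12)$. For a sequence $u=(u_j)_{j\in\Z}$ we write
$\psi*u:=\sum_j u_j\psi(\cdot-j)$. Given an \emph{arbitrary} bounded bandlimited
signal $f_0$, we consider
\begin{equation}\label{eq_f}
f=f_0+\psi*u,\qquad u_j \text{ independent and uniformly distributed on }[-1,1].
\end{equation}
The perturbation can be arbitrarily weak and arbitrarily narrow in frequency; see
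\hyperref[note1]{End Note 1}. It is part of the signal to be recovered, and the
decoder knows neither $\psi$ nor $u$.

\subsection{Decoding by residuals}
The \emph{residual} of a candidate signal $g$ and a candidate leakage $\beta$ is
\begin{equation}\label{eq_res}
\cR(g,\beta):=\frac1T\sum_{k=2}^n
\Big|\int_{t'_{k-1}}^{t'_k}g(x)e^{\beta(x-t_k')}\,dx-q_k\theta\Big| .
\end{equation}
Our main result says that a small residual implies a small error.

\begin{theo}\label{thm:main}
Let $f_0$ be a bounded bandlimited signal and let $\psi$ be a probe. For almost every
$u$, the signal \eqref{eq_f} has the following property.

Fix $\theta>0$, an interval $[\alpha_-,\alpha_+]\subset(0,\infty)$, a class
$\cC=\cC(R,\Omega,N,\nu)$ with $R\ge\|f\|_\infty$, a rate $\rho_0>\nu$, and $L,\eta>0$.
Then there are $\delta>0$ and $T_0>L$ such that the following holds for all $T\ge T_0$.
\begin{itemize}
\item Suppose that an input with $\|\fin-f\|_\infty\le\delta$ is sampled on $[0,T]$ with
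threshold $\theta$ and leakage $\alpha\in[\alpha_-,\alpha_+]$.
\item Suppose that the firing times are known with $\Delta_t\le\delta T$.
\item Let $p$ be the fraction of slow windows \eqref{eq_p}.
\end{itemize}
Then every pair $(g,\beta)\in\cC\times[\alpha_-,\alpha_+]$ with $\cR(g,\beta)\le\delta$
satisfies
\begin{equation}\label{eq_main}
\frac1T\int_0^T|f(x)-g(x)|^2\,dx\le\eta+\frac{4R^2\rho_0}{\rho_0-\nu}\,p .
\end{equation}
If $p\le(\rho_0-\nu)/(2\rho_0)$, then also $|\beta-\alpha|\le\eta$.
\end{theo}

Theorem \ref{thm:main} is proved in Section \ref{sec_proof}. Some comments are in order.

\begin{itemize}[leftmargin=*, itemsep=.6em]
\item (\emph{The decoder}): If $f\in\cC$, then $\cR(f,\alpha)$ is bounded by a constant
multiple of $\|\fin-f\|_\infty+\Delta_t/T$; see Section \ref{sec_pf_main}. So when these
uncertainties are small, the theorem applies to any minimizer of $\cR$ over
$\cC\times[\alpha_-,\alpha_+]$. For fixed bands and fixed $\beta$, the minimization is a
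convex problem.

\item (\emph{The firing rate}): If every window of length $L$ contains at least
$\rho_0L$ spikes, then $p=0$ and the error is at most $\eta$. The only requirement on
$\rho_0$ is that it exceed $\nu$. It may be far below the Nyquist rate $2\Omega$.
Section \ref{sec_rates} gives simple sufficient conditions.

\item (\emph{Model agnosticism}): The theorem does not assume that $f\in\cC$. A good
fit by a signal with fewer degrees of freedom than spikes is correct, whichever model
it came from. The exceptional set of sequences $u$ does not depend on the class or on
the sampler.

\item (\emph{Comparison with \cite{CR24}}): The bounds in \cite{CR24} are explicit, hold
in the uniform norm, and apply to every signal. They contain the term $\theta\Omega$,
and they degrade with the leakage uncertainty and the number of spikes. The estimate
\eqref{eq_main} has none of these three limitations. On the other hand, it concerns
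almost every signal, and our proof gives no effective bounds for $\delta$ and $T_0$,
which depend on $f$.
\end{itemize}

\subsection{Encoding guarantee}
Without uncertainty, and with an infinite observation window, the result takes a
simpler form. The \emph{lower firing rate} of an output on $[0,\infty)$ is its lower
Beurling density
\[
D^-:=\liminf_{L\to\infty}\ \inf_{x\ge0}\ \frac{\#\{k:t_k\in[x,x+L]\}}{L}.
\]

\begin{theo}\label{thm:enc}
Let $f_0$ be a bounded bandlimited signal and let $\psi$ be a probe. For almost every
$u$, the following holds for all $\theta,\alpha>0$. Let the signal \eqref{eq_f} be
sampled on $[0,\infty)$ with threshold $\theta$ and leakage $\alpha$. Let $g$ be a
bounded bandlimited signal whose Landau rate is less than $D^-$. If $g$ produces the
same output with threshold $\theta$ and some leakage $\beta>0$, then
\[
\beta=\alpha\qquad\text{and}\qquad\lim_{T\to\infty}\frac1T\int_0^T|f(x)-g(x)|^2\,dx=0 .
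\]
\end{theo}

\begin{itemize}[leftmargin=*, itemsep=.6em]
\item For stationary, two-sided spike trains the conclusion is the exact identity
$g=f$; see Theorem \ref{thm:steady}.
\item Below the Landau rate the conclusion of Theorem \ref{thm:main} fails, even with
known spectrum, known leakage and exact firing times; see Proposition \ref{prop_sharp}.
\end{itemize}

Section \ref{sec_proof} contains the proofs of both theorems. Section \ref{sec_ex} gives
examples and shows that the hypotheses are needed. Section \ref{sec_con} concludes, and
Section \ref{sec_notes} collects some technical notes.

\section{Proof of main result}\label{sec_proof}

\subsection{Steady states}
For a point $t$ of a discrete set $\Lambda\subset\R$, we let $t^-$ be the preceding
point. Fix a probe $\psi$, constants $\theta,\alpha,\beta,d_0>0$ and a compact symmetric
set $E\subset\R$. A \emph{steady state} is a random tuple $\Xi=(f_0,u,\Lambda,q,g)$ whose
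law is invariant and ergodic under integer time shifts, and which satisfies the
following conditions.
\begin{enumerate}[(S1)]
\item The signals $f_0$ and $g$ are bounded by a deterministic constant. The spectrum of
$f_0$ lies in a fixed compact set and that of $g$ lies in $E$. The sequence $u$ is
distributed as in \eqref{eq_f} and is independent of $f_0$. We set $f=f_0+\psi*u$.
\item The set $\Lambda\subset\R$ is unbounded in both directions, its gaps are at least
$d_0$, and $q\in\{-1,1\}^\Lambda$.
\item For all $t\in\Lambda$ we have $q_tf(t)\ge\alpha\theta$ and
\[
\int_{t^-}^tf(x)e^{\alpha(x-t)}\,dx=q_t\theta=\int_{t^-}^tg(x)e^{\beta(x-t)}\,dx .
\]
\end{enumerate}
The \emph{firing rate} of the steady state is $\rho:=\Ex\,\#(\Lambda\cap[0,1))$.

\begin{theo}\label{thm:steady}
In a steady state with $|E|<\rho$ we have $\beta=\alpha$, and $g=f$ almost surely.
\end{theo}

Such a steady state is fixed until the end of Section \ref{sec_pf_steady}. By
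Bernstein's inequality, each derivative of $f$ and $g$ is bounded by a deterministic
constant. All implied constants below are deterministic.

\subsection{Dimension per unit time}
We work with finite direct sums of the complex Hilbert spaces $\ell^2(\Z)$,
$\ell^2(\Lambda)$ and $PW_J$, where $PW_J$ consists of the $L^2$ functions with spectrum
in a compact set $J$. Each of them has a natural Parseval family whose members have a
position on the time axis: the unit vectors, or the reproducing kernels $k_x$, $x\in\R$,
integrated with Lebesgue measure.

An operator between such spaces is \emph{covariant} if it depends measurably on $\Xi$,
commutes with integer time shifts, and has essentially bounded norm. A subspace is
covariant if its orthogonal projection is. For a covariant operator $A$ acting on one
space, $\tau(A)$ is the expected sum (or integral) of $\langle Ae,e\rangle$ over the
members $e$ of the Parseval family with position in $[0,1)$. The dimension of a covariant
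subspace is $\tau$ of its projection. Thus
\[
\dim\ell^2(\Z)=1,\qquad\dim\ell^2(\Lambda)=\rho,\qquad\dim PW_J=|J| .
\]
For any covariant $A$, let $m(i,j)$ be the expected total of $|\langle Ae,e'\rangle|^2$
over $e$ with position in $[i,i+1)$ and $e'$ with position in $[j,j+1)$. It depends only
on $j-i$, so
\[
\tau(A^*A)=\sum_jm(0,j)=\sum_im(i,0)=\tau(AA^*).
\]
Hence $\tau$ is a faithful finite trace. By the polar decomposition, $(\ker A)^\perp$ and
the closure of the range of $A$ have the same dimension, denoted by $\rank A$. We shall
also use three immediate consequences of the definitions.
\begin{enumerate}[(D1)]
\item Nested covariant subspaces of equal dimension coincide almost surely.
\item A covariant subspace whose ordinary dimension is at most a constant $m$ is almost
surely zero. Indeed, its projection $P$ satisfies $n\tau(P)\le m$ for all $n$.
\item $\tau\log(1+\kappa^{-2}A^*A)/\log(\kappa^{-2})\to\rank A$ as $\kappa\to0$, by the
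spectral theorem.
\end{enumerate}

An \emph{entire family} is a power series in $\lambda$ with covariant coefficients that
converges for all $\lambda\in\C$ in the essential supremum of the operator norm.

\begin{lemma}[Rank of an entire family]\label{lem_rank}
If an entire family satisfies $\rank X(\lambda)\le r$ for all $\lambda$ in a
non-degenerate line segment, then $\rank X(\lambda)\le r$ for all $\lambda\in\C$.
\end{lemma}

\begin{proof}
Suppose that $\rank X(\lambda_0)>r$. For small $c>0$, the spectral projection $P$ of
$X(\lambda_0)^*X(\lambda_0)$ onto $[c,\infty)$ has $\tau(P)>r$. Set
\[
Y(\lambda):=PX(\lambda_0)^*X(\lambda)P+1-P .
\]
For $\varepsilon>0$, differentiation gives
\[
\partial_\lambda\partial_{\bar\lambda}\,\tau\log(\varepsilon+Y^*Y)
=\varepsilon\,\tau\big[(\varepsilon+Y^*Y)^{-1}(Y')^*(\varepsilon+YY^*)^{-1}Y'\big]\ge0 .
\]
So the decreasing limit $U(\lambda):=\lim_{\varepsilon\downarrow0}\tau\log(\varepsilon+Y^*Y)$
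is subharmonic, cf.\ \cite{Br86}. It is finite at $\lambda_0$, where $Y$ is boundedly
invertible. On the segment, $\ker Y(\lambda)$ has dimension at least $\tau(P)-r>0$, so
$U=-\infty$ there. This is impossible, because a segment is not a polar set
\cite[Chapter 3]{Ra95}.
\end{proof}

\subsection{Fluctuations of a steady state}
Fix a non-degenerate compact interval $J$ and $\gamma>0$ such that $\hat\psi$ has no zeros
on $J+[-\gamma,\gamma]$ and $E_\gamma:=E+[-\gamma,\gamma]$ has measure less than $\rho$.

The restriction map $PW_{E_\gamma}\to\ell^2(\Lambda)$ is bounded because $\Lambda$ is
separated. Let $Q=(Q(s,t))_{s,t\in\Lambda}$ be the projection onto the orthogonal
complement of its range. The matrix $Q$ is a function of $\Lambda$, it is real because
$E_\gamma$ is symmetric, and $\rank Q\ge\rho-|E_\gamma|>0$. By ergodicity, the set of
\emph{redundant spikes}
\[
\Lambda_0:=\{t\in\Lambda:Q(t,t)\ne0\}
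\]
is almost surely non-empty. Note that $Q(s,t)=0$ unless $s,t\in\Lambda_0$.

Let $\varepsilon$ range over the numbers $2^{-m}$, $m\ge0$. For $j\in\Z$, let
$X_j^\varepsilon$ consist of $\lfloor u_j/\varepsilon\rfloor$ and the time-ordered list of
\[
\big(\lfloor(t-j)/\varepsilon\rfloor,\ q_t,\ 1_{\Lambda_0}(t)\big),
\qquad t\in\Lambda\cap[j,j+1).
\]
This is a stationary process with finitely many values. Let $\cG_\varepsilon$ be the
$\sigma$-algebra generated by $f_0$ and $(X_j^\varepsilon)_{j\in\Z}$. Let
$\tilde\Xi=(f_0,\tilde u,\tilde\Lambda,\tilde q,\tilde g)$ be a copy of $\Xi$ that is
conditionally independent of $\Xi$ given $\cG_\varepsilon$. The pair $(\Xi,\tilde\Xi)$ is
stationary.

The two copies have the same number of spikes in each interval $[j,j+1)$. We label a spike
by its interval and its rank in that interval, and let $\tilde t\in\tilde\Lambda$ be the
spike with the same label as $t\in\Lambda$. Corresponding spikes have the same phase, and
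either both are redundant or neither is. As $\varepsilon\to0$, the $\sigma$-algebras
$\cG_\varepsilon$ increase to the one generated by $(f_0,u,\Lambda,q)$. By martingale
convergence,
\begin{equation}\label{eq_mart}
\Ex\,|\Phi(\tilde\Lambda)-\Phi(\Lambda)|^2\to0\qquad
\text{for every bounded measurable function }\Phi .
\end{equation}
We do not claim that $\tilde g$ is close to $g$.

The \emph{fluctuation} is the vector $z^\varepsilon=(v,\sigma)$, indexed by
$I:=\Z\sqcup\Lambda$, with entries
\[
v_j:=\frac{\tilde u_j-u_j}{\varepsilon},\qquad\sigma_t:=\frac{\tilde t-t}{\varepsilon}.
\]
All its entries lie in $[-1,1]$.

We call a real covariant matrix \emph{summable} if the $\ell^1$ norms of its rows and
columns are bounded by a constant. It then acts boundedly on $\ell^2$ and on
$\ell^\infty$. A \emph{test} is a summable matrix $W$, with columns indexed by $I$ and rows
indexed by finitely many copies of $\Z$ or $\Lambda$, such that
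\[
e(\varepsilon):=\Ex\sum_{i\text{ with position in }[0,1)}|(Wz^\varepsilon)_i|^2
\longrightarrow0\qquad\text{as }\varepsilon\to0 .
\]
A test may depend on all of $\Xi$, including $g$. Stacking two tests gives a test.

\begin{lemma}[Entropy bound]\label{lem_entropy}
Every test has rank at most $\rho$.
\end{lemma}

\begin{proof}
Write $\Ent$ for Shannon entropy and let
\[
\hh(\varepsilon):=\lim_{n\to\infty}\frac1n\Ent(X^\varepsilon_0,\dots,X^\varepsilon_{n-1}\mid f_0).
\]
Since $u$ is independent of $f_0$,
\begin{equation}\label{eq_hlow}
\hh(\varepsilon)\ge\log(2/\varepsilon).
\end{equation}
Fix a test $W$ and a number $\kappa\in\{2^{-1},2^{-2},\dots\}$. In this proof, $C$ denotes
constants that do not depend on $n$, $\varepsilon$ or $\kappa$.

\subsubsection*{Step 1}
Let $\tilde X:=(\tilde X_0^{\kappa\varepsilon},\dots,\tilde X_{n-1}^{\kappa\varepsilon})$ be the
finer quantization of the second copy. By conditional independence and the
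Abramov--Rokhlin formula (\hyperref[note2]{End Note 2}),
\begin{equation}\label{eq_AR}
\Ent(\tilde X\mid\Xi)=\Ent(\tilde X\mid\cG_\varepsilon)
=n\big(\hh(\kappa\varepsilon)-\hh(\varepsilon)\big)+o(n).
\end{equation}
Let $I_n\subset I$ be the set of indices with position in $[0,n)$ and let $P_n$ be the
corresponding coordinate projection. Then $\Ex\,\#I_n=n(1+\rho)$. Given $\Xi$, knowing
$\tilde X$ is the same as knowing which cube of a certain grid of mesh $\kappa$ in
$\R^{I_n}$ contains $P_nz^\varepsilon$. Let $Y$ be uniformly distributed in that cube. Then
$\|Y-P_nz^\varepsilon\|_\infty\le\kappa$, and the conditional differential entropy of $Y$
given $\Xi$ equals
\begin{equation}\label{eq_diff}
\Ent(\tilde X\mid\Xi)-n(1+\rho)\log(1/\kappa).
\end{equation}

\subsubsection*{Step 2}
Let $B:=1+\kappa^{-2}P_nW^*WP_n$, acting on $\R^{I_n}$. By comparison with the centered
Gaussian density of covariance $B^{-1}$, the quantity \eqref{eq_diff} is at most
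\begin{equation}\label{eq_gauss}
\tfrac12\Ex\langle BY,Y\rangle-\tfrac12\Ex\log\det B+Cn .
\end{equation}
Jensen's inequality, applied to each eigenvector of $B$, gives
\[
\Ex\log\det B\ge\Ex\tr\big[P_n\log(1+\kappa^{-2}W^*W)P_n\big]
=n\,\tau\log(1+\kappa^{-2}W^*W).
\]
By stationarity and summability, the expected total of $|W(i,l)|$ over the pairs $(i,l)$
with exactly one position in $[0,n)$ is $o(n)$. Since $\|z^\varepsilon\|_\infty\le1$, it
follows that $\Ex\|WP_nz^\varepsilon\|^2\le n\,e(\varepsilon)+o(n)$. Hence
\[
\Ex\langle BY,Y\rangle\le Cn+2\kappa^{-2}n\,e(\varepsilon)+o(n).
\]

\subsubsection*{Step 3}
We combine \eqref{eq_AR}, \eqref{eq_diff} and \eqref{eq_gauss}, and let $n\to\infty$:
\[
\hh(\kappa\varepsilon)-\hh(\varepsilon)\le(1+\rho)\log(1/\kappa)
-\tfrac12\tau\log(1+\kappa^{-2}W^*W)+C+\kappa^{-2}e(\varepsilon).
\]
Average this over $\varepsilon=1,\kappa,\dots,\kappa^{m-1}$ and let $m\to\infty$. By
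\eqref{eq_hlow}, the lower limit of the left-hand side is at least $\log(1/\kappa)$. Since
$e(\varepsilon)\to0$, we obtain
\[
\tfrac12\tau\log(1+\kappa^{-2}W^*W)\le\rho\log(1/\kappa)+C .
\]
The claim follows from (D3) by letting $\kappa\to0$.
\end{proof}

Let $\Psi$ be the Schwartz function with $\Psi'+\alpha\Psi=\psi$. For $z=(v,\sigma)$, set
$H=\Psi*v$ and define the \emph{linearized firing operator} by
\begin{equation}\label{eq_K}
(Kz)_t:=H(t)+\big(f(t)-\alpha\theta q_t\big)\sigma_t
-e^{-\alpha(t-t^-)}\big(H(t^-)+f(t^-)\sigma_{t^-}\big),\qquad t\in\Lambda .
\end{equation}
Below, $\ker K$ always means the kernel in $\ell^2(I)$.

\begin{lemma}[All fluctuations occur]\label{lem_K}
Every test vanishes on $\ker K$, almost surely.
\end{lemma}

\begin{proof}
Let $F(t):=\int_{-\infty}^tf(x)e^{\alpha(x-t)}\,dx$, so that $F'+\alpha F=f$. The firing
equation in (S3) reads
\[
F(t)-e^{-\alpha(t-t^-)}F(t^-)=q_t\theta .
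\]
The second copy satisfies the same equation at $\tilde t,\tilde t^-$, with $F$ replaced by
$F+\varepsilon\,\Psi*v$. The partial derivatives of the left-hand side with respect to $t$
and $t^-$ are $f(t)-\alpha\theta q_t$ and $-e^{-\alpha(t-t^-)}f(t^-)$. So Taylor's formula
gives $\|Kz^\varepsilon\|_\infty=O(\varepsilon)$, and $K$ is a test.

Next, consider the equation $K(0,\sigma)=0$. Since $f(t^-)\ne0$ by (S3), the value
$\sigma_t$ determines all earlier values. Two linearly independent solutions would be
independent on some half-line $(-\infty,t]$, so the solutions form a space of ordinary
dimension at most one. By (D2), $K$ is injective on $0\oplus\ell^2(\Lambda)$, and hence
$\rank K=\rho$.

If $W$ is a test, then the stacked matrix $(K,W)$ has rank at most $\rho$ by Lemma
\ref{lem_entropy}. Its kernel is therefore contained in $\ker K$ and has at least the same
dimension. By (D1), the two kernels coincide.
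\end{proof}

The next lemma turns the spectral restriction on $g$ into constraints on $\ker K$.

\begin{lemma}[Constraints from a small spectrum]\label{lem_Q}
Let $M$ be a summable matrix with columns indexed by $I$ and rows indexed by $\Lambda$.
Suppose that for each $\varepsilon$ there is a bounded random function $b_\varepsilon$ with
spectrum in $E$ such that
\begin{equation}\label{eq_b}
b_\varepsilon(\tilde t)=\varepsilon\,(Mz^\varepsilon)_t+O(\varepsilon^2),
\qquad\text{uniformly for }t\in\Lambda_0 .
\end{equation}
Then, almost surely, $Q\big(e^{2\pi i\omega\,\cdot}\,Mz\big)=0$ for all $z\in\ker K$ and
$|\omega|<\gamma$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a real Schwartz function with spectrum in $[-\gamma,\gamma]$, and let
$s\in\Lambda$. Then $\varphi(\cdot-s)b_\varepsilon\in PW_{E_\gamma}$, so the restriction of
this function to $\tilde\Lambda$ is annihilated by the matrix $\tilde Q$ of the second copy.
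We index $\tilde Q$ by $\Lambda$, through the labels. Its entries vanish outside
$\Lambda_0\times\Lambda_0$, because redundancy is recorded in $X^\varepsilon$. Hence
\eqref{eq_b} gives
\[
0=\frac1\varepsilon\sum_{t}\tilde Q(s,t)\,\varphi(\tilde t-s)\,b_\varepsilon(\tilde t)
=\sum_t\tilde Q(s,t)\,\varphi(t-s)\,(Mz^\varepsilon)_t+O(\varepsilon).
\]
The entries of $Q$ and $\tilde Q$ are bounded by $1$. By \eqref{eq_mart} and the decay of
$\varphi$, replacing $\tilde Q$ by $Q$ changes the last sum by a term that tends to $0$ in
mean square. Therefore
\[
(Wz)_s:=\sum_tQ(s,t)\,\varphi(t-s)\,(Mz)_t
\]
defines a test, which vanishes on $\ker K$ by Lemma \ref{lem_K}.

Let $\chi$ be a real bandlimited Schwartz function with $\chi(0)=1$ and let
$|\omega|<\gamma$ be rational. We apply the above to $\varphi(x)=\chi(x/m)\cos(2\pi\omega x)$
and $\varphi(x)=\chi(x/m)\sin(2\pi\omega x)$, for large integers $m$. For $z\in\ell^2(I)$ the
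series $\sum_t|Q(s,t)(Mz)_t|$ converges, so we may let $m\to\infty$. This proves the claim
for rational $\omega$, and continuity gives the rest.
\end{proof}

\subsection{Continuation in the leakage}
For $\lambda\in\C$, consider the following equations for
$(H,\sigma,y)\in PW_J\oplus\ell^2(\Lambda)\oplus\ell^2(\Lambda)$, where $t$ ranges over
$\Lambda$:
\begin{align}
H(t)+\big(f(t)-\alpha\theta q_t\big)\sigma_t
&=e^{-(\alpha+\lambda)(t-t^-)}\big(H(t^-)+f(t^-)\sigma_{t^-}\big),\label{eq_E1}\\
y_t-\big(g(t)-\beta\theta q_t\big)\sigma_t
&=e^{-(\beta+\lambda)(t-t^-)}\big(y_{t^-}-g(t^-)\sigma_{t^-}\big).\label{eq_E2}
\end{align}
We denote their solution space by $S_\lambda$, and let
$\Gamma:=\{2\pi i\omega:|\omega|<\gamma\}$.

\subsubsection*{Small imaginary $\lambda$}
Let $\lambda\in\Gamma$ and $(H,\sigma,y)\in S_\lambda$. Multiplying the equations by
$e^{\lambda t}$ shows that $(e^{\lambda\cdot}H,e^{\lambda\cdot}\sigma,e^{\lambda\cdot}y)$
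solves them with $\lambda$ replaced by $0$. The spectrum of $e^{\lambda\cdot}H$ lies in
$J+[-\gamma,\gamma]\subset(-\frac12,\frac12)$, where $\hat\Psi$ has no zeros. So there is
$v\in\ell^2(\Z)$ such that
\begin{equation}\label{eq_mod}
\Psi*v=e^{\lambda\cdot}H,\qquad z:=(v,e^{\lambda\cdot}\sigma)\in\ker K .
\end{equation}

\subsubsection*{Large negative $\lambda$}
Define upper triangular matrices $A$ and $B$, indexed by $\Lambda$, by
\begin{equation}\label{eq_AB}
\begin{aligned}
A(s,s)&=f(s),&\qquad A(s,t)&=\alpha\theta q_t\,e^{\alpha(t-s)}\quad(t>s),\\
B(s,s)&=g(s),&\qquad B(s,t)&=\beta\theta q_t\,e^{\beta(t-s)}\quad(t>s).
\end{aligned}
\end{equation}
Each entry of a product of upper triangular matrices is a finite sum. Since
$|f(s)|\ge\alpha\theta$, the matrix $A$ has an upper triangular inverse $A^{-1}$. For an
upper triangular matrix $Y$ we write
\[
Y_\mu(s,t):=e^{-\mu(t-s)}Y(s,t).
\]
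This operation respects products and inverses. The gaps of $\Lambda$ are at least $d_0$, so
the row and column sums of the absolute values of the off-diagonal entries of $A_\mu$ and
$B_\mu$ tend to zero uniformly as $\mu\to+\infty$. By a Neumann series, there is $\mu_0$
such that $A_\mu^{-1}$ and $B_\mu$ are summable for $\mu\ge\mu_0$. Moreover, $A_\mu^{-1}$
tends in norm to multiplication by $1/f$ as $\mu\to+\infty$.

For $H\in PW_J$ and $\mu\ge\mu_0$, we claim that
\begin{equation}\label{eq_sol}
\sigma:=-A_\mu^{-1}(H|_\Lambda),\quad y:=B_\mu\sigma
\qquad\text{satisfy}\qquad(H,\sigma,y)\in S_{-\mu}.
\end{equation}
Indeed, the numbers $a_s:=H(s)+f(s)\sigma_s$ are equal to
$-\alpha\theta\sum_{t>s}q_te^{-(\mu-\alpha)(t-s)}\sigma_t$. Hence
\[
a_{t^-}=e^{-(\mu-\alpha)(t-t^-)}(a_t-\alpha\theta q_t\sigma_t),
\]
which is \eqref{eq_E1}. The same computation with $y_s-g(s)\sigma_s$ gives \eqref{eq_E2}.

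\begin{lemma}[Continuation]\label{lem_cont}
Let $W(\lambda)$ be an entire family that vanishes on $S_\lambda$ almost surely, for each
$\lambda\in\Gamma$. Then, almost surely, $W(-\mu)$ vanishes on the triples \eqref{eq_sol}
for all $H\in PW_J$ and all $\mu\ge\mu_0$.
\end{lemma}

\begin{proof}
Multiply the equations \eqref{eq_E1} and \eqref{eq_E2} with index $t$ by $e^{-(t-t^-)^2}$.
This exhibits $S_\lambda$ as the kernel of an entire family $K(\lambda)$ with values in
$\ell^2(\Lambda)\oplus\ell^2(\Lambda)$.

For $H=0$, the solutions $\sigma$ of \eqref{eq_E1} form a space of ordinary dimension at most
one, as in the proof of Lemma \ref{lem_K}. For $\sigma=0$, so do the solutions $y$ of
\eqref{eq_E2}. By (D2), $K(\lambda)$ is injective on
$0\oplus\ell^2(\Lambda)\oplus\ell^2(\Lambda)$, so $\rank K(\lambda)=2\rho$ for every
$\lambda\in\C$.

By assumption, the stacked family $(K(\lambda),W(\lambda))$ has rank $2\rho$ on $\Gamma$. By
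Lemma \ref{lem_rank}, it has rank at most $2\rho$ everywhere. By (D1), $W(\lambda)$ vanishes
on $S_\lambda$ almost surely, for each $\lambda\in\C$. We apply this to a countable dense set
of $\mu\ge\mu_0$ and use continuity in $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:steady}}\label{sec_pf_steady}

\subsubsection*{Step 1: no distance occurs twice}
We show that, almost surely, the differences $t-s$, with $s<t$ in $\Lambda$, are pairwise
distinct.

A coincidence $t-s=t'-s'$ gives a non-zero, finitely supported vector
$w=e_t-e_s-e_{t'}+e_{s'}$ with $\sum_{r\in\Lambda}w(r)\,r=0$. There are countably many choices
for the labels of $s,t,s',t'$. If coincidences have positive probability, we can fix one
choice for which the coincidence has positive probability. Let $\mathcal E_j$ be the event
that it occurs for the labels shifted by $j\in\Z$, and let $w_j$ be the corresponding vector.

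If $\mathcal E_j$ occurs for both copies, then the fluctuation satisfies
$\sum_rw_j(r)\sigma_r=0$. By \eqref{eq_mart}, the probability that it occurs for only one copy
tends to zero. Hence
\[
(v,\sigma)\mapsto\Big(1_{\mathcal E_j}\sum_rw_j(r)\sigma_r\Big)_{j\in\Z}
\]
is a test. By Lemma \ref{lem_K} and \eqref{eq_mod}, the entire family
\[
W(\lambda)(H,\sigma,y):=\Big(1_{\mathcal E_j}\sum_rw_j(r)e^{\lambda(r-j)}\sigma_r\Big)_{j\in\Z}
\]
vanishes on $S_\lambda$ for $\lambda\in\Gamma$. Lemma \ref{lem_cont} shows that, on
$\mathcal E_0$,
\[
\sum_rw_0(r)\,e^{-\mu r}\,\big(A_\mu^{-1}(H|_\Lambda)\big)_r=0,\qquad\mu\ge\mu_0,\quad H\in PW_J .
\]
Let $r_1$ be the first point in the support of $w_0$. Multiplying by $e^{\mu r_1}$ and letting
$\mu\to+\infty$ gives $w_0(r_1)H(r_1)/f(r_1)=0$. This is false for $H=k_{r_1}$, and the claim
follows.

We shall use Step 1 in the following form. Let $Y$ be an upper triangular matrix with
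$Y_{\mu_0}$ summable. Suppose that for all $r\in\Lambda$ and $H\in PW_J$ the function
\begin{equation}\label{eq_dir}
\big(QY_\mu(H|_\Lambda)\big)_r=\sum_{s\le t}Q(r,s)\,Y(s,t)\,H(t)\,e^{-\mu(t-s)},
\qquad\mu\ge\mu_0,
\end{equation}
is a polynomial in $\mu$. Then
\begin{equation}\label{eq_rows}
Y(s,t)=0\qquad\text{for all }s\in\Lambda_0\text{ and }t>s .
\end{equation}
Indeed, the series \eqref{eq_dir} converges absolutely at $\mu_0$ by Schur's test. It is thus
bounded for $\mu\ge\mu_0$, so the polynomial is constant. By uniqueness of the Laplace
transform, the total coefficient of $e^{-\mu d}$ vanishes for each $d>0$. By Step 1, at most
one pair $(s,t)$ contributes to it. So $Q(r,s)Y(s,t)H(t)=0$ whenever $s<t$, and we take $r=s$
and $H=k_t$.

\subsubsection*{Step 2: the leakages agree, and $g=f$ on $\Lambda_0$}
Let $G(t):=\int_{-\infty}^tg(x)e^{\beta(x-t)}\,dx$. This is a bounded function with spectrum in
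$E$, and $G'=g-\beta G$. Iterating the firing equation for $g$ in (S3) gives
\[
G(t)=\theta\sum_{s\in\Lambda,\ s\le t}q_se^{-\beta(t-s)},\qquad t\in\Lambda .
\]
The same holds for the function $\tilde G$ of the second copy. Taylor's formula yields
\begin{align*}
G(\tilde t)&=G(t)+\varepsilon\big(g(t)-\beta G(t)\big)\sigma_t+O(\varepsilon^2),\\
\tilde G(\tilde t)&=G(t)-\varepsilon\beta\theta\sum_{s\le t}q_se^{-\beta(t-s)}(\sigma_t-\sigma_s)
+O(\varepsilon^2).
\end{align*}
Hence $b_\varepsilon:=G-\tilde G$ satisfies \eqref{eq_b} with
\[
(Mz)_t:=g(t)\sigma_t-\beta\theta\sum_{s\le t}q_se^{-\beta(t-s)}\sigma_s .
\]
For $\sigma\in\ell^2(\Lambda)$, the vector $Mz$ is the unique bounded solution $y$ of
\eqref{eq_E2} with $\lambda=0$.

Let $\lambda\in\Gamma$ and $(H,\sigma,y)\in S_\lambda$, and take $z$ as in \eqref{eq_mod}. Then
$Mz=e^{\lambda\cdot}y$. Lemma \ref{lem_Q}, with $2\pi i\omega=-\lambda$, gives $Qy=0$. We now
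apply Lemma \ref{lem_cont} to $W(\lambda)(H,\sigma,y):=Qy$. It shows that \eqref{eq_dir}
vanishes identically for $Y:=BA^{-1}$, so \eqref{eq_rows} holds for this $Y$.

Let $s\in\Lambda_0$. Since $B=YA$, row $s$ of $B$ is $Y(s,s)$ times row $s$ of $A$. By
\eqref{eq_AB}, this means that
\[
g(s)=Y(s,s)f(s),\qquad\beta e^{\beta(t-s)}=Y(s,s)\,\alpha e^{\alpha(t-s)}
\quad\text{for all }t\in\Lambda,\ t>s .
\]
As $\Lambda_0$ is non-empty, we conclude that $\beta=\alpha$. Then $Y(s,s)=1$ and $g(s)=f(s)$
for all $s\in\Lambda_0$.

\subsubsection*{Step 3: all derivatives agree on $\Lambda_0$}
Suppose that, for some $m\ge0$, we have $g^{(m)}=f^{(m)}$ on $\Lambda_0$ almost surely. The same
then holds for the second copy, whose signal is $f+\varepsilon\,\psi*v$. Let
$D:=(g-f)^{(m+1)}$ and $b_\varepsilon:=g^{(m)}-\tilde g^{(m)}$. For $t\in\Lambda_0$,
\[
b_\varepsilon(\tilde t)=(g-f)^{(m)}(\tilde t)-\varepsilon\,(\psi^{(m)}*v)(\tilde t)
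=\varepsilon\big[D(t)\sigma_t-(\psi^{(m)}*v)(t)\big]+O(\varepsilon^2).
\]
So Lemma \ref{lem_Q} applies with $(Mz)_t:=D(t)\sigma_t-(\psi^{(m)}*v)(t)$.

Write $\partial$ for differentiation. For $v$ as in \eqref{eq_mod},
\[
\psi^{(m)}*v=\partial^m(\partial+\alpha)(e^{\lambda\cdot}H)
=e^{\lambda\cdot}(\partial+\lambda)^m(\partial+\lambda+\alpha)H .
\]
As in Step 2, it follows that the entire family
\[
W(\lambda)(H,\sigma,y):=Q\Big[D\sigma-
\big((\partial+\lambda)^m(\partial+\lambda+\alpha)H\big)\big|_\Lambda\Big]
\]
vanishes on $S_\lambda$ for $\lambda\in\Gamma$. By Lemma \ref{lem_cont}, the function
\eqref{eq_dir} with $Y(s,t):=D(s)A^{-1}(s,t)$ is a polynomial in $\mu$. So \eqref{eq_rows} holds.
If $t$ is the spike that follows $s$, then
\[
A^{-1}(s,t)=-\frac{\alpha\theta q_t\,e^{\alpha(t-s)}}{f(s)f(t)}\ne0 .
\]
Therefore $D=0$ on $\Lambda_0$.

By induction, starting from Step 2, all derivatives of $g-f$ vanish on the non-empty set
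$\Lambda_0$. Since $g-f$ is entire, $g=f$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec_pf_main}

\subsubsection*{Step 1: the exceptional set}
Let $S$ denote the unit time shift, and let $\pi$ be the law of $u$. The closure of
$\{S^jf_0:j\in\Z\}$ under locally uniform convergence is a compact metrizable space. Let $a$ be
a continuous function on it, and let $b$ be a continuous function of finitely many coordinates
of $u$. Then, almost surely,
\[
\frac1n\sum_{j=0}^{n-1}a(S^jf_0)\big(b(S^ju)-\Ex b\big)\to0,
\]
because the sum splits into finitely many sums of independent, bounded, centered variables. We
let $a$ and $b$ range over countable dense families. For almost every $u$, this shows that every
weak limit of the empirical measures $\frac1n\sum_{j<n}\delta_{(S^jf_0,S^ju)}$ has the form
$\pi_0\otimes\pi$, with $\pi_0$ shift-invariant. We fix such a sequence $u$.

\subsubsection*{Step 2: passage to the limit}
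Suppose that the theorem fails for some choice of the fixed parameters. Then there are
$\delta_m\to0$, $T_m\to\infty$ and data as in the statement that violate the conclusion. Denote
the corresponding leakages by $\alpha_m,\beta_m$, the candidates by $g_m$, the fractions
\eqref{eq_p} by $p_m$, and the true outputs by $(\Lambda_m,q^m)$.

Passing to a subsequence, we may assume that $\alpha_m\to\alpha$, $\beta_m\to\beta$ and
$p_m\to p$, and that the endpoints of the intervals covering the spectrum of $g_m$ converge. Let
$E'$ be the union of the limit intervals and set $E:=E'\cap(-E')$, so that $|E|\le\nu$. We may
also assume that $\delta_m\le1$. By \eqref{eq_basic}, the gaps of $\Lambda_m$ are then at least
$d_0:=\theta/(R+1)$.

The integer shifts of the tuples $(f_0,u,\Lambda_m,q^m,g_m)$ lie in a fixed space that is compact
and metrizable under local convergence. Along a further subsequence, their averages over the
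shifts $0\le j<\lfloor T_m\rfloor$ converge weakly to a shift-invariant probability measure
$\mathbb P$. Under $\mathbb P$, the signal $g$ is real and has spectrum in $E'$, hence in $E$.
The pair $(f_0,u)$ has a law of the form $\pi_0\otimes\pi$.

We check (S3). If $\|g\|_\infty\le R$ and $\beta\ge\alpha_-$, the partial derivatives of
$\int_s^tg(x)e^{\beta(x-t)}\,dx$ with respect to $s$, $t$ and $\beta$ are bounded by $R$, $2R$ and
$R/\alpha_-^2$, on the set $s\le t$. So the residual \eqref{eq_res} of $(g_m,\beta)$, evaluated at
the true firing times, is at most
\[
\delta_m+3R\,\delta_m+O(|\beta_m-\beta|).
\]
By \eqref{eq_firing}, each term in the residual of $(f,\alpha_m)$ at the true firing times is at
most $\delta_m/\alpha_-$. Hence the residual of $(f,\alpha)$ at these times also tends to zero.
The sum of the absolute errors in the firing equations, over the spikes in a bounded open
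interval that have a predecessor, is a lower semicontinuous function of the tuple. Thus both
firing equations in (S3) hold $\mathbb P$-almost surely. Finally, \eqref{eq_basic} gives
$q^m_tf(t)\ge\alpha_m\theta-\delta_m$ on $\Lambda_m$, and so $q_tf(t)\ge\alpha\theta$ in the limit.

\subsubsection*{Step 3: ergodic components}
The product of an ergodic measure with the Bernoulli measure $\pi$ is ergodic. By uniqueness of
the ergodic decomposition, $u$ has law $\pi$ and is independent of $f_0$ under almost every
ergodic component of $\mathbb P$. In a component of positive firing rate, $\Lambda$ is unbounded
in both directions. So almost every such component is a steady state.

Call a component \emph{fast} if its firing rate exceeds $\nu$, and \emph{slow} otherwise. Let
$\mathfrak s$ be the total mass of the slow components. In a slow component, the expected number
of spikes in $[x,x+L]$, averaged over $x\in[0,1]$, is at most $\nu L$. By Markov's inequality, the
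function
\[
\Theta(\Lambda):=\big|\{x\in[0,1]:\#(\Lambda\cap[x,x+L])<\rho_0L\}\big|
\]
has expectation at least $1-\nu/\rho_0$ in that component. Since $\Theta$ is lower
semicontinuous, its expectation under $\mathbb P$ is at most $p$. Therefore
\[
\mathfrak s\le\frac{\rho_0}{\rho_0-\nu}\,p .
\]
In the fast components, $g=f$ by Theorem \ref{thm:steady}. Hence
\[
\lim_{m\to\infty}\frac1{T_m}\int_0^{T_m}|f-g_m|^2
=\Ex_{\mathbb P}\int_0^1|f-g|^2\le4R^2\mathfrak s\le\frac{4R^2\rho_0}{\rho_0-\nu}\,p ,
\]
and \eqref{eq_main} holds for all large $m$.

It must then be the statement about the leakage that fails for all large $m$. This means that
$p\le(\rho_0-\nu)/(2\rho_0)$ and $|\beta-\alpha|\ge\eta$. But then $\mathfrak s\le\frac12$, so fast
components exist, and Theorem \ref{thm:steady} gives $\beta=\alpha$. This contradiction completes
the proof. \qed

\subsection{Proof of Theorem \ref{thm:enc}}
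Cover the compact spectrum of $g$ by finitely many closed intervals of total length $\nu<D^-$.
Then $g\in\cC(R,\Omega,N,\nu)$ for suitable $\Omega$, $N$ and $R\ge\|f\|_\infty$. Choose
$\rho_0\in(\nu,D^-)$, and choose $L$ so that every interval of length $L$ in $[0,\infty)$ contains
at least $\rho_0L$ spikes. Let $[\alpha_-,\alpha_+]$ contain $\alpha$ and $\beta$. With $\fin=f$ and
$t_k'=t_k$, we have $p=0$ and $\cR(g,\beta)=0$ for every $T$. It remains to apply Theorem
\ref{thm:main} with arbitrary $\eta>0$. \qed

\section{Examples and sharpness}\label{sec_ex}

\subsection{Firing rates with and without bias}\label{sec_rates}
The charge $V$ of the sampler satisfies $|V|\le\theta$. It obeys $V'=f-\alpha V$ between spikes and
jumps by $-q_k\theta$ at $t_k$. Integrating over an interval $I\subset[0,T]$ gives
\begin{equation}\label{eq_count}
\#\{k:t_k\in I\}\ge\frac1\theta\Big|\int_If(x)\,dx\Big|-\alpha|I|-2 .
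\end{equation}
Suppose first that the averages of $f$ over all sufficiently long intervals are at least $b$, as
happens when a bias is added. Then $D^-\ge b/\theta-\alpha$. So Theorems \ref{thm:main} and
\ref{thm:enc} apply to competitors of Landau rate $\nu$ as soon as
\[
b>\theta(\nu+\alpha).
\]
This condition involves neither the highest frequency nor the amplitude of the signal.

No bias is needed if the signal is persistently active. Suppose that every interval of length $L$
contains a point where $|f|\ge a>0$. By Bernstein's inequality, it also contains a subinterval of
fixed length on which $|f|\ge a/2$. Then \eqref{eq_count} shows that $D^-$ exceeds any given rate
once $\theta$ is small enough.

\subsection{Below the Landau rate}
The next result shows that the rate in Theorem \ref{thm:main} cannot be lowered. It applies to
every sufficiently biased signal, and in particular to biased signals of the form \eqref{eq_f} with
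spectrum in $E$.

\begin{prop}\label{prop_sharp}
Let $E$ be a symmetric finite union of compact intervals and let $\rho_1<|E|$. Let $f$ be bounded
and continuous, with $\inf f>\alpha\theta$. There are $c,T_0>0$ with the following property. If
$T\ge T_0$ and $f$ produces at most $\rho_1T$ spikes on $[0,T]$, then there is a signal $g$ with
the same output on $[0,T]$, such that $g-f$ has spectrum in $E$, $\|g-f\|_\infty\le1$, and
\[
\frac1T\int_0^T|f(x)-g(x)|^2\,dx\ge c .
\]
\end{prop}

\begin{proof}
Let $g$ be continuous with $\inf g>\alpha\theta$. The function
\[
t\mapsto e^{\alpha t}\Big(\int_s^tg(x)e^{\alpha(x-t)}\,dx-\theta\Big)
\]
has derivative $e^{\alpha t}(g(t)-\alpha\theta)>0$. So, for given $t_{k-1}$, equation
\eqref{eq_firing} for $g$ has exactly one solution $t_k$, and $q_k=1$. Let $t_1,\dots,t_n$ be the
firing times of $f$ on $[0,T]$ and let $t_{n+1}>T$ be the next one. Then $g$ has the same output as
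$f$ on $[0,T]$ provided that
\begin{equation}\label{eq_lin}
\int_{t_{k-1}}^{t_k}(g-f)(x)\,e^{\alpha(x-t_k)}\,dx=0,\qquad k=1,\dots,n+1 .
\end{equation}

Fix $\rho_2\in(\rho_1,|E|)$. By \hyperref[note3]{End Note 3}, there are $m\ge\rho_2T-O(1)$
orthonormal real functions $\varphi_i$, with spectra in $E$, such that
\begin{equation}\label{eq_loc}
\sum_{i=1}^m|\varphi_i(x)|\le\frac{C}{1+\operatorname{dist}(x,[0,T])},
\end{equation}
where $C$ does not depend on $T$. Let $g=f+\kappa\sum_ic_i\varphi_i$ with $|c_i|\le1$. Here $\kappa>0$
is a constant so small that $\inf g>\alpha\theta$ and $\|g-f\|_\infty\le1$.

The vectors $(c_i)\in[-1,1]^m$ that satisfy \eqref{eq_lin} form a non-empty polytope. At any of its
vertices, at least $m-n-1$ coordinates are equal to $\pm1$. For such a vertex,
\[
\|g-f\|_{L^2(\R)}^2\ge\kappa^2\big((\rho_2-\rho_1)T-O(1)\big).
\]
By \eqref{eq_loc}, the complement of $[0,T]$ contributes only $O(1)$ to this integral.
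\end{proof}

\subsection{Exceptional signals}
The perturbation in \eqref{eq_f} cannot be omitted. A constant signal $f=b>\alpha\theta$ fires at the
multiples of the number $d$ defined by $b(1-e^{-\alpha d})=\alpha\theta$. For every $\beta>0$, the
constant $\beta\theta/(1-e^{-\beta d})$ has the same output under leakage $\beta$. With the original
leakage, so does $b+\kappa(G'+\alpha G)$, where $G(x)=\sin(\pi x/d)$ and $\kappa$ is small. All these
signals have Landau rate zero. Theorem \ref{thm:enc} shows that an arbitrarily weak perturbation
removes both kinds of ambiguity.

\section{Conclusions}\label{sec_con}
For almost every bounded bandlimited signal, the leaky IF sampler needs only one spike per degree
of freedom. Any firing rate above the Landau rate allows decoding with vanishing mean square error,
at a fixed threshold, and the decoder needs to know neither the spectrum nor the leakage. Below that
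rate, decoding can fail even when both are known.

Several questions are not settled here. The tolerances in Theorem \ref{thm:main} come from a
compactness argument and may be very small. We give no efficient algorithm for minimizing the
residual over unknown bands. The case of a firing rate equal to the Landau rate is not covered.
Finally, the proof uses the off-diagonal entries in \eqref{eq_AB}, which vanish for $\alpha=0$, so it
does not apply to samplers without leakage.

\section{End notes}\label{sec_notes}

\subsection{End note 1}\label{note1}
The requirement that a probe have spectrum in $(-\frac12,\frac12)$ only fixes the unit of time. After
rescaling, one can use any non-zero real bandlimited Schwartz function $\psi$, translated by the
multiples of a sufficiently small step. The amplitude of $\psi$ is arbitrary, and its spectrum can be
placed in any prescribed pair of intervals $\pm J$. In particular, if $f_0$ has spectrum in a
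symmetric set with non-empty interior, then the perturbation can be chosen within the same set.

\subsection{End note 2}\label{note2}
Let $(Y_j)$ be a stationary process with finitely many values and let $\mathcal F$ be a
shift-invariant $\sigma$-algebra. Write
$\hh(Y\mid\mathcal F)=\lim_n\frac1n\Ent(Y_0,\dots,Y_{n-1}\mid\mathcal F)$. If $X_j$ is a fixed function
of $Y_j$, the Abramov--Rokhlin (or Pinsker) formula states that
\[
\hh(Y\mid\mathcal F)=\hh(X\mid\mathcal F)+\hh\big(Y\mid\mathcal F\vee\sigma(X_j:j\in\Z)\big);
\]
see \cite[Chapter 2]{Do11}. In \eqref{eq_AR} it is used with $Y=X^{\kappa\varepsilon}$, $X=X^\varepsilon$
and $\mathcal F=\sigma(f_0)$.

\subsection{End note 3}\label{note3}
Up to finitely many points, $E\cap(0,\infty)$ is a disjoint union of finitely many open intervals.
Consider one of them, with center $\xi_0$ and length $\ell$, and let $0<w<\ell$. There is a real even
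Schwartz function $\chi$ with spectrum in $(-\ell/2,\ell/2)$ such that
$\sum_{j}|\hat\chi(\xi+jw)|^2=1/w$. Its translates by multiples of $1/w$ are orthonormal, and so are the
functions
\[
\sqrt2\,\chi(x-j/w)\cos(2\pi\xi_0x),\qquad\sqrt2\,\chi(x-j/w)\sin(2\pi\xi_0x),\qquad j\in\Z .
\]
Functions coming from different intervals are orthogonal, since their spectra are disjoint. We choose
the numbers $w$ so that the sum of the values $2w$ exceeds $\rho_2$, and keep the functions with
$j/w\in[0,T]$. They satisfy \eqref{eq_loc}.

\end{document}
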